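\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\V{{\mathcal V}}
\def\J{{\mathcal J}}
\def\fa{{\mathfrak a}}
\def\codim{{\rm codim\,}}
\def\ord{{\rm ord}}
\def\Res{{\rm Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Membership below the Brian\c con--Skoda exponent]
{The membership problem below the Brian\c con--Skoda exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that $m$ polynomials of degree at most $d$ define a set of
codimension $p$ in $\C^n$, and that $\Phi$ is in their ideal. We prove that
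$\Phi^{m-p+1}$ can be represented with a loss of degree that is polynomial in
$d$ for fixed $m$, and independent of $n$. For $\Phi^{m-p}$ the loss can be
doubly exponential whenever $2m/3\le p<m$. We also extend Max Noether's theorem
beyond complete intersections. For three arbitrary polynomials the square of
every member of the ideal has a representation with loss at most $6d^3$; here
both the power and the order $d^3$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(F)$ be the ideal generated by polynomials $F_1,\ldots,F_m$ in $\C^n$ of
degree at most $d\ge1$, and put $\mu=\min(m,n)$. Given $\Phi\in(F)$, we look for
polynomials $Q_j$ of low degree such that
\begin{equation}\label{div}
\Phi^\nu=\sum_1^m F_jQ_j .
\end{equation}
The number $\max_j\deg F_jQ_j$ minus the degree of the left hand side will be
called the \emph{loss} of the representation.

For $\nu=1$ the classical bound for the loss, due to Hermann \cite{He}, is doubly
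exponential in $n$, and Mayr and Meyer \cite{MM} showed that such growth does
occur. This is in contrast to the single exponential bounds in the
Nullstellensatz, \cite{Br}, \cite{Ko}, \cite{Je}. One way to avoid the double
exponential is to restrict the ideal.

\smallskip
\noindent{\bf Theorem (Dickenstein--Fitchas--Giusti--Sessa, \cite{DFGS}).}
{\it If $F_1,\ldots,F_m$ is a regular sequence, then every $\Phi\in(F)$ has a
representation \eqref{div} with $\nu=1$ and loss at most $d^m$.}
\smallskip

Another way is to raise $\Phi$ to a power. Amoroso \cite{Am} obtained a single
exponential bound with $\nu=3^\mu$. Hickel, confirming a conjecture of Berenstein
and Yger, reached the exponent of the Brian\c con--Skoda theorem.

\smallskip
\noindent{\bf Theorem (Hickel, \cite{Hi}).}
{\it For arbitrary $F_j$, every $\Phi\in(F)$ has a representation \eqref{div} with
$\nu=\mu$ and loss at most $\mu d^\mu$.}
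\smallskip

See also \cite{EL}, and for the approach by residue currents \cite{A2},
\cite{AG} and \cite{AW1}. Hickel's theorem only uses that $\Phi$ lies in the
integral closure of $(F)$. Under that hypothesis no smaller power will do, even
for a regular sequence; see Example~1 in \cite{A2}.

It is natural to ask which power is needed when $\Phi$ lies in the ideal itself.
Our main result says that each unit of codimension beyond the first saves one
factor $\Phi$. Let $Z$ be the zero set of $(F)$ in $\C^n$; the empty set is given
infinite codimension.

\begin{thm}\label{main}
Assume that $\codim Z\ge p$, where $1\le p<\mu$, and let
$$
\nu=\mu-p+1 .
$$
If $\Phi_1,\ldots,\Phi_\nu\in(F)$, then there is a representation
\begin{equation}\label{prod}
\Phi_1\cdots\Phi_\nu=\sum_1^m F_jQ_j
\end{equation}
with loss at most
\begin{equation}\label{bound1}
2\nu\,\big(12p\,d^{2p}\big)^{\nu-1}.
\end{equation}
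If the $d$-homogenizations of the $F_j$ define a set of codimension at least $p$
in $\P^n$, then \eqref{bound1} can be replaced by
\begin{equation}\label{bound2}
\nu\,\big((p+1)\,d^{p+1}\big)^{\nu-1}.
\end{equation}
Both statements remain true if we only assume that the $\Phi_l$ belong to $(F)$
locally outside an algebraic set of codimension greater than $m$.
\end{thm}

Nothing is assumed about multiplicities, singularities or embedded components.
In the omitted case $p=\mu$ one has $\nu=1$, and $(F)$ is a complete intersection
or has finitely many zeros; this case is treated in \cite{DFGS}.

The power in Theorem~\ref{main} cannot be lowered in general. With one factor
less, the double exponential comes back.

\begin{thm}\label{lower}
There is an absolute constant $C$ such that the following holds. Let $q\ge1$,
$p\ge2q$, $m=p+q$ and $k\ge1$. Then there are polynomials $F_1,\ldots,F_m$ and
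$\Phi\in(F)$ of degree at most $Ck$ in $\C^n$, where $m\le n\le p+Ckq$, such that
$Z$ is a linear subspace of codimension $p$, and every representation of
$\Phi^{m-p}$ has $\max_j\deg Q_j\ge 2^{2^k}$.
\end{thm}

Thus, for $2m/3\le p<m$, the least power that admits single exponential bounds in
all dimensions is exactly $m-p+1$. For instance, for almost complete
intersections ($m=p+1$) of any codimension $p\ge2$ it is $2$, whereas Hickel's
theorem requires the power $p+1$.

One factor can be saved with no hypothesis at all on the $F_j$.

\begin{cor}\label{three}
If $\mu\ge3$, then every $\Phi\in(F)$ has a representation \eqref{div} with
$\nu=\mu-1$ and loss at most $(\mu-1)(3d^3)^{\mu-2}$. In particular, if
$\Phi\in(F_1,F_2,F_3)$, in any number of variables, then
$$
\Phi^2=F_1Q_1+F_2Q_2+F_3Q_3,\qquad \deg F_jQ_j\le 2\deg\Phi+6d^3 .
$$
\end{cor}

\begin{proof}
We may assume that $(F)\ne0$. Write $F_j=GF_j'$ and $\Phi=G\Phi'$, where $G$ is the
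greatest common divisor of the $F_j$. Then $\Phi'\in(F')$. Let
$d'=\max\deg F_j'$; the case $d'=0$ is trivial. Otherwise the $d'$-homogenizations
of the $F_j'$ have no common factor, so \eqref{bound2} applies with $p=2$.
Multiply the resulting representation of $(\Phi')^\nu$ by $G^\nu$. For the last
statement we may add variables so that $n\ge3$.
\end{proof}

\begin{ex}
When $m=p+1\le n$ the bound \eqref{bound2} is $2md^m$, and the order $d^m$ is
optimal. To see this take $\Phi=1$ and the well-known system, cf.\ \cite{Ko},
$$
z_1^d,\quad z_1z_m^{d-1}-z_2^d,\quad\ldots,\quad
z_{m-2}z_m^{d-1}-z_{m-1}^d,\quad z_{m-1}z_m^{d-1}-1 ,
$$
with $d\ge2$. It has no zeros in $\C^n$, and its projective zero set has
codimension $m$. On the curve $z_m=1/\tau$, $z_j=\tau^{d^{m-j}-1}$ for $j<m$, all
the polynomials but the first one vanish. Hence $Q_1=\tau^{d-d^m}$ there, and so
$\deg F_1Q_1\ge d^m$. Together with Theorem~\ref{lower} this shows that the last
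statement in Corollary~\ref{three} is optimal except for the constant $6$.
\end{ex}

Max Noether's theorem, in the form given by Andersson in \cite[Theorem~1.2]{A2},
says that there is no loss at all if the projective zero set has codimension $m$
and no component at infinity. It extends to arbitrary codimension with the same
power as above. Let $f_j$ be homogenizations of $F_j$ of degrees
$d_1\ge\cdots\ge d_m$, let $\J$ be the ideal sheaf they generate on $\P^n$, and let
$Z^f$ be its zero set.

\begin{thm}\label{noether}
Assume that $\codim Z^f\ge p$, where $1\le p\le\mu$, and that no associated
variety of $\J$ lies in the hyperplane at infinity. Let $\nu=\mu-p+1$, let
$\Phi_1,\ldots,\Phi_\nu\in(F)$, and put $r=\deg(\Phi_1\cdots\Phi_\nu)$. If $m\le n$,
then \eqref{prod} has a solution with
$$
\deg F_jQ_j\le r .
$$
If $m>n$, it has a solution with
$\deg F_jQ_j\le\max(r,\,d_1+\cdots+d_{n+1}-n)$.
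\end{thm}

For $p=m$ this is Andersson's theorem. Example~\ref{noethex} below shows that the
power cannot be lowered in general. Under the same hypothesis at infinity,
Andersson and Wulcan \cite{AW2} represent $\Phi$ itself, but their bound involves
the Castelnuovo--Mumford regularity of the ideal.

\begin{remark}
The reason why a power helps is easy to see when $m=p+1$. Work modulo
$(F_1,\ldots,F_p)$, which we may take to be a complete intersection. The solution
of $\Phi=F_mQ$ is then determined only up to the annihilator of $F_m$. But this
annihilator kills $\Phi$, so $\Phi Q$ is unique. It can therefore be computed from
a rational solution given by Cramer's rule, and its degree is under control.

In general such uniqueness is replaced by Lemma~\ref{tele}. This is a concrete
form of a principle that goes back to Kelly \cite{Ke}: a sufficiently long
composition of maps that vanish on homology is null-homotopic.
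\end{remark}

\begin{remark}
Two questions are left open. We do not know the optimal exponent of $d$ in
\eqref{bound1}, nor in \eqref{bound2} when $\nu\ge3$. Nor do we know the least
admissible power when $p<2m/3$. If only $m\ge3$ is prescribed, our results place
it between $\lfloor m/3\rfloor+1$ and $m-1$.
\end{remark}

In Section~\ref{res} we derive Theorem~\ref{noether} from the residue criterion in
\cite{A2}. That argument needs local solutions at infinity, and in general these
exist only after a doubly exponential loss. In Section~\ref{finite} we get around
this by projecting to a space of dimension $n-p$ and blowing up the base of the
projection. On the blow-up there are local solutions with small loss, and the
gain from the codimension is preserved. Theorem~\ref{main} is proved in
Section~\ref{reduction}, and the last section contains the lower bounds.

\section{The residue current and products of members}\label{res}

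We use the formalism of \cite{A1} and \cite{A2}. Let $f$ be a holomorphic section
of the dual of a vector bundle $E$ over a complex manifold. Forms with values in
$\Lambda E$ are regarded as sections of $\Lambda(T^*_{0,1}\oplus E)$. Contraction
$\delta_f$ with $f$ then anticommutes with $\dbar$, and $\nabla_f=\delta_f-\dbar$
is an antiderivation with $\nabla_f^2=0$.

\begin{lma}\label{tele}
Let $\phi_1,\ldots,\phi_\nu$ be holomorphic sections of line bundles $L_l$, and let
$T_l$ be smooth sections of $E\otimes L_l$ with $\delta_fT_l=\phi_l$. Put
$W=W_1+\cdots+W_\nu$, where
$$
W_k=\dbar T_1\w\ldots\w\dbar T_{k-1}\w T_k\,\phi_{k+1}\cdots\phi_\nu .
$$
Then
\begin{equation}\label{teleeq}
\nabla_fW=\phi_1\cdots\phi_\nu-\dbar T_1\w\ldots\w\dbar T_\nu .
\end{equation}
The same holds if $f$, $\phi_l$ and $T_l$ have coefficients in a holomorphic
vector bundle with a holomorphic, commutative and associative multiplication.
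\end{lma}

\begin{proof}
Each $\dbar T_l$ has even degree, and $\nabla_f\dbar T_l=-\dbar\phi_l=0$. Since
$\nabla_fT_k=\phi_k-\dbar T_k$, the sum of the $\nabla_fW_k$ telescopes.
\end{proof}

Now let $f=(f_1,\ldots,f_m)$ be as in Theorem~\ref{noether}, so that
$E=\bigoplus\O(-d_j)$ over $\P^n$, and let $R^f$ be the residue current from
\cite{A1}. We need three facts about it, all contained in \cite{A2}.
\begin{enumerate}
\item[(i)] $\nabla_fR^f=0$.
\item[(ii)] $R^f$ is a sum of $(0,k)$-currents with values in $\Lambda^kE$, where
$k\ge\codim Z^f$.
\item[(iii)] (\cite[Theorem~1.6]{A2}) Let $\phi$ be a homogeneous polynomial of
degree $r$, where $m\le n$ or $r\ge d_1+\cdots+d_{n+1}-n$. If
$\phi R^f=\nabla_f(W\w R^f)$ for a smooth $W$, then $\phi$ is in the homogeneous
ideal $(f)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{noether}]
Let $\phi_l$ be the homogenization of $\Phi_l$. If $m>n$, multiply $\phi_1$ by the
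least power of $z_0$ for which $\phi=\phi_1\cdots\phi_\nu$ satisfies the degree
condition in (iii).

The class of $\phi_l$ modulo $\J$ is supported at infinity. Since $\J$ has no
associated variety there, the class vanishes. Thus $\delta_fT_l=\phi_l$ has local
holomorphic solutions everywhere, and a partition of unity gives a global smooth
solution $T_l$. By (ii), each component of
$\dbar T_1\w\ldots\w\dbar T_\nu\w R^f$ is a $(0,k)$-current with values in
$\Lambda^kE$ for some $k\ge\nu+p>\min(m,n)$, so it is zero. Hence (i) and
\eqref{teleeq} give $\nabla_f(W\w R^f)=\phi R^f$. Now apply (iii) and
dehomogenize.
\end{proof}

\section{Division in a finite algebra}\label{finite}

Let $R=\C[x_0,\ldots,x_s]$, $s\ge1$. Let $\A$ be a commutative graded $R$-algebra
with unit which is free as an $R$-module, with a finite homogeneous basis whose
degrees $b_i$ lie between $0$ and $b$. It defines the vector bundle
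$\V=\bigoplus\O(-b_i)$ on $\P^s$, which carries a multiplication, and
$\A_\ell=H^0(\P^s,\V(\ell))$.

Let $h_1,\ldots,h_q\in\A$ be homogeneous of degree $a$, where $a,q\ge1$, and let
$t\in\A$ be homogeneous of degree $1$. Let $e\ge1$ be an integer such that one of
the following conditions holds:
\begin{enumerate}
\item[(a)] $\A$ has rank at most $e$ over $R$;
\item[(b)] $t=x_0$, and the ideal $(h)$ has rank at most $e$ over $R$.
\end{enumerate}
Put
$$
c=\min(q,s),\qquad \nu=c+1,\qquad D=\big(e(a+b+1)\big)^c .
$$

\begin{prop}\label{alg}
Let $\phi_1,\ldots,\phi_\nu\in\A$ be homogeneous. Assume that there is an algebraic
set $\Sigma\subset\P^s$ of codimension greater than $q$ such that, locally outside
$\Sigma$, each $\phi_l$ times some power of $t$ belongs to $(h)$. Then
$$
t^{\nu D}\phi_1\cdots\phi_\nu\in(h).
$$
\end{prop}

Let $H$ be the matrix over $R$ of the map $\A^q\to\A$ given by
$(v_j)\mapsto\sum h_jv_j$, and let $\rho\le e$ be its rank. Let $\fa$ be the ideal
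sheaf on $\P^s$ generated by the $\rho\times\rho$ minors of $H$, with $\fa=\O$ if
$\rho=0$. These minors are forms of degree at most $e(a+b)$.

Let $Y^+\to\P^s$ be the normalized blow-up of $\fa$, and let $\sum r_jE_j$ be the
divisor of $\fa\O_{Y^+}$. The images $Z_j\subset\P^s$ of the prime divisors $E_j$
are the distinguished varieties of $\fa$. By \cite[Proposition~3.1]{EL}, see also
\cite{Hi}, if $\fa\otimes\O(N)$ is globally generated and $N\ge1$, then
$\sum_jr_jN^{\dim Z_j}\deg Z_j\le N^s$. In particular,
\begin{equation}\label{el}
r_j\le\big(e(a+b)\big)^{\codim Z_j}.
\end{equation}
Let $U\subset\P^s$ be the complement of the union of $\Sigma$ and those $Z_j$ that
have codimension greater than $c$. Then $\P^s\setminus U$ has codimension at least
$c+1$.

\begin{lma}\label{local}
Let $\psi_l=t^D\phi_l$. Near each point of $Y^+$ that lies over $U$, the equation
$Hv=\psi_l$ has a holomorphic solution $v$.
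\end{lma}

\begin{proof}
We drop the index $l$ and trivialize $\O(1)$ locally. Let $K$ be the function
field of $\P^s$, and hence of $Y^+$. In the cokernel of $H$ over $K$, the class of
$\phi$ is killed by a power of $t$. It is then killed by $t^e$: in case (a) the
cokernel has dimension at most $e$, and in case (b) $t$ is invertible. Since
$D\ge e$, it follows that $\psi$ is in the span of the columns of $H$ over $K$.

Consider a divisor $E_j$ such that $Z_j$ meets $U$. Then $\codim Z_j\le c$, and
the generic point of $Z_j$ is not in $\Sigma$. Let $\O_j\subset K$ be the discrete
valuation ring of $E_j$, and let $M$ be the cokernel of $H$ over $\O_j$. By the
Smith normal form, the torsion submodule of $M$ has length $r_j$. The class of
$t^e\phi$ belongs to this submodule by the preceding paragraph, and it is killed
by a power of $t$ by hypothesis. A nilpotent endomorphism of a module of length at
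most $r_j$ has vanishing $r_j$-th power, so $t^{e+r_j}\phi=0$ in $M$. By
\eqref{el},
$$
e+r_j\le e+\big(e(a+b)\big)^c\le D .
$$
Thus $\psi$ is an $\O_j$-linear combination of the columns of $H$.

Near the given point, $\fa\O_{Y^+}$ is generated by a single minor $\Delta$. The
corresponding $\rho$ columns form a basis for the column span over $K$. Cramer's
rule therefore gives a rational solution $v$ whose nonzero entries have the form
$\Delta'/\Delta$, where $\Delta'$ is obtained from $\Delta$ by replacing one column
by the corresponding entries of $\psi$. By what we just proved, $\Delta'$ is an
$\O_j$-linear combination of $\rho\times\rho$ minors of $H$. Hence
$\ord_{E_j}\Delta'\ge r_j=\ord_{E_j}\Delta$ for every $E_j$ through the point.
There are no other divisors through the point on which $\Delta$ vanishes. As $Y^+$
is normal, $v$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alg}]
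Let $Y\to Y^+$ be a resolution of singularities, let $\pi\colon Y\to\P^s$ be the
composed map, and put $X=\pi^{-1}U$. We omit $\pi^*$ in the notation for bundles
and sections. Since $\pi$ is a proper birational map between manifolds,
$\pi_*\O_Y=\O$ and $R^i\pi_*\O_Y=0$ for $i>0$, \cite{Hir}. By Scheja's extension
theorem \cite{Sch}, removing an analytic set of codimension at least $c+1$ from a
manifold does not change the cohomology of a vector bundle in degrees $i\le c-1$.
Hence
\begin{equation}\label{coh}
H^i(X,\V(\ell))=H^i(U,\V(\ell))=H^i(\P^s,\V(\ell)),\qquad 0\le i\le c-1 .
\end{equation}
If $c=s$, then $U=\P^s$, and \eqref{coh} holds for all $i$.

Regard $h$ as a section of the dual of $E=\O(-a)^{\oplus q}$ with coefficients in
$\V$. By Lemma~\ref{local} and a partition of unity, there are smooth $T_l$ on $X$
with $\delta_hT_l=\psi_l$. The product $\dbar T_1\w\ldots\w\dbar T_\nu$ is a
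$(0,\nu)$-form with values in $\Lambda^\nu E$, and it vanishes since
$\nu>\min(q,s)$. So Lemma~\ref{tele} gives a smooth solution on $X$ to
\begin{equation}\label{nablaW}
\nabla_hW=\psi,\qquad \psi=\psi_1\cdots\psi_\nu .
\end{equation}
Let $\ell$ be the degree of $\psi$; then $\ell\ge\nu D\ge\nu(a+b)$. The component
$W_k$ is a $(0,k-1)$-form with values in a direct sum of copies of $\V(\ell-ka)$,
and it vanishes unless $k\le\min(\nu,q)$.

We claim that
\begin{equation}\label{van}
H^{k-1}(X,\V(\ell-ka))=0,\qquad 2\le k\le\min(\nu,q).
\end{equation}
If $q\le s$, then $1\le k-1\le c-1<s$. In this case \eqref{van} follows from
\eqref{coh}, because line bundles on $\P^s$ have no intermediate cohomology. If
$q>s$, then $c=s$, so \eqref{coh} holds in all degrees. Moreover $\V(\ell-ka)$ is
a sum of line bundles of nonnegative degree, and \eqref{van} follows again.

We finish as in \cite{A2}. Let $W_k$ be the top component of $W$. It is
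$\dbar$-closed by \eqref{nablaW}. If $k\ge2$, then $W_k=\dbar\eta$ by \eqref{van},
and $W+\nabla_h\eta$ is a solution to \eqref{nablaW} with a top component of lower
degree. Repeating this we arrive at a solution $W=W_1$, which is then holomorphic
and satisfies $\delta_hW_1=\psi$. By \eqref{coh} with $i=0$, its coefficients are
elements of $\A_{\ell-a}$. Thus $\psi\in(h)$.
\end{proof}

\section{Reduction modulo a complete intersection}\label{reduction}

In this section we prove Theorem~\ref{main}. Put $q=m-p$ and $s=n-p$. Both are
positive, and $\min(q,s)+1=\nu$. Let $\Gamma\subset Z$ be the set of points at which
some $\Phi_l$ is not locally in $(F)$. By assumption, $\Gamma$ is empty or has
dimension less than $n-m=s-q$.

\begin{proof}[Proof of the bound \eqref{bound2}]
Let $f_j$ be the $d$-homogenizations of $F_j$, and let $\phi_l$ be the
homogenizations of $\Phi_l$. The base locus of the linear system spanned by the
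$f_j$ has codimension at least $p$. After a generic invertible linear
transformation of the generators, $f_1,\ldots,f_p$ is therefore a regular sequence.
The ring
$$
\A=\C[z_0,\ldots,z_n]/(f_1,\ldots,f_p)
$$
is Cohen--Macaulay. Hence it is free over $R=\C[x_0,\ldots,x_s]$, where the $x_i$
are generic linear forms. Its rank is $e=d^p$, and it has a basis in degrees at
most $b=p(d-1)$.

Take $h_j=f_{p+j}$, $a=d$ and $t=z_0$. Let $\Sigma$ be the image of the projective
closure $\overline\Gamma$ under the finite map $\{f_1=\cdots=f_p=0\}\to\P^s$. It
has codimension greater than $q$. Outside $\overline\Gamma$ the class of $\phi_l$
modulo $(f)$ is supported in $\{z_0=0\}$, so it is locally killed by a power of
$z_0$. Thus Proposition~\ref{alg} applies, in case (a), and shows that
$z_0^{\nu D}\phi_1\cdots\phi_\nu\in(f)$. Since $a+b+1\le(p+1)d$, the number $\nu D$
is at most \eqref{bound2}.
\end{proof}

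\begin{remark}
This proof also works, for $0\le p<\mu$, if $\P^n$ is replaced by any
$n$-dimensional scheme $X\subset\P^N$ whose homogeneous coordinate ring is
Cohen--Macaulay. Then $e=d^p\deg X$, and $b\le e-1$ because $\A/(x)$ is a standard
graded algebra of length $e$. So the loss is at most $\nu(e(e+d))^{\nu-1}$. In
contrast to the Brian\c con--Skoda--Huneke theorems in \cite{AW1}, the power $\nu$
does not depend on the singularities of $X$, which may even be non-reduced.
\end{remark}

In the general case the projective zero set may be too large at infinity, and we
must construct $\A$ differently. After a generic invertible linear transformation
of the generators, the set $\{F_1=\cdots=F_j=0\}$ in $\C^n$ is empty or of pure
codimension $j$ for each $j\le p$. Let $V$ be this set for $j=p$. If $V$ is empty,
then $1=\sum_1^pF_jQ_j$ with $\deg F_jQ_j\le d^p$ by \cite{Je}, and we are done.
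So we may assume that $F_1,\ldots,F_p$ is a regular sequence.

Choose generic linear coordinates $(x,y)\in\C^s\times\C^p$. Then
$|y|\le C(1+|x|)$ on $V$, and
$$
A=\C[x,y]/(F_1,\ldots,F_p)
$$
is finite over $\C[x]$. Being Cohen--Macaulay of pure dimension $s$, it is locally
free over $\C[x]$. By B\'ezout's theorem its rank $e_0$ is at most $d^p$.

The next lemma is an instance of the residue duality that is commonly used for the
effective Nullstellensatz, see \cite{BGVY} and \cite{SaS}. Multi-indices $\alpha$,
$\beta$, $\gamma$ will always have length at most $p(d-1)$.

\begin{lma}\label{split}
There are $\C[x]$-linear maps $\iota_\alpha\colon A\to\C[x]$ such that, for every
polynomial $g$,
$$
g=\sum_\alpha\iota_\alpha(g)\,y^\alpha\quad\text{in }A,\qquad
\deg\iota_\alpha(g)\le\deg g+2pd^p .
$$
\end{lma}

\begin{proof}
Let $G_i(x,\cdot)$ be the characteristic polynomial of multiplication by $y_i$ on
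$A$. It is monic of degree $e_0$ and its roots are $O(1+|x|)$, so its total degree
is $e_0$ as well. By the Cayley--Hamilton theorem, $G_i(x,y_i)$ vanishes in $A$.
The theorem from \cite{DFGS} quoted in the introduction gives
$$
G_i(x,y_i)=\sum_{j=1}^pB_{ij}F_j,\qquad \deg B_{ij}\le e_0+d^p-1 .
$$

For fixed $x$, let $\Res(g)$ be the sum of the Grothendieck residues of
$g(x,\eta)\,d\eta$ with respect to $F_1(x,\eta),\ldots,F_p(x,\eta)$. It only depends
on the class of $g$ in $A$. By the transformation law, \cite{GH}, it equals the
sum of the residues of $g\det B\,d\eta$ with respect to $G_1,\ldots,G_p$. This sum is
the coefficient of $(\eta_1\cdots\eta_p)^{e_0-1}$ in the remainder of $g\det B$ on
division by the $G_i(x,\eta_i)$. The division does not increase the total degree.
Hence $\Res(g)$ is a polynomial in $x$, and
\begin{equation}\label{resdeg}
\deg\Res(g)\le\deg g+p(e_0+d^p-1)-p(e_0-1)=\deg g+pd^p .
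\end{equation}

Choose Hefer polynomials $H_{ji}$ of degree at most $d-1$ such that
$$
F_j(x,y)-F_j(x,\eta)=\sum_iH_{ji}(x,y,\eta)(y_i-\eta_i),\qquad 1\le j\le p,
$$
and write $\det(H_{ji})=\sum_\alpha a_\alpha(x,\eta)y^\alpha$. Define
$\iota_\alpha(g)=\Res(ga_\alpha)$. The classical Cauchy--Weil formula, see
\cite{SS} or \cite{BGVY}, states that for each fixed $x$ the polynomial
$g-\sum\iota_\alpha(g)y^\alpha$ belongs to the ideal generated by the $F_j(x,\cdot)$,
$j\le p$. So it vanishes in every fibre of the locally free module $A$, and hence
in $A$. The degree estimate follows from \eqref{resdeg}, since
$\deg a_\alpha\le p(d-1)$.
\end{proof}

\begin{proof}[Proof of the bound \eqref{bound1}]
Let $N$ be the free $\C[x]$-module with basis $u_\alpha$. Define $\C[x]$-linear
maps $\iota\colon A\to N$ and $\kappa\colon N\to A$ by
$\iota(g)=\sum\iota_\alpha(g)u_\alpha$ and $\kappa(u_\alpha)=y^\alpha$. By
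Lemma~\ref{split}, $\kappa\iota$ is the identity. It follows that
$$
v\cdot v'=\iota\big(\kappa(v)\kappa(v')\big)
$$
is a commutative and associative product on $N$, and that $\iota$ and $\kappa$
respect products. Adjoin a unit to get the algebra $\C[x]\oplus N$, and extend
$\kappa$ to it by $\kappa(1)=1$.

The structure constants $\iota_\gamma(y^{\alpha+\beta})$ have degree at most
$2p(d-1)+2pd^p\le b$, where $b=4pd^p$. Replace them by their $b$-homogenizations
with respect to a new variable $x_0$, and give each $u_\alpha$ the degree $b$. This
defines a commutative graded algebra
$$
\A=R\oplus\bigoplus_\alpha Ru_\alpha,\qquad R=\C[x_0,x],
$$
which reduces to $\C[x]\oplus N$ when $x_0=1$. It is associative, because an
identity between homogeneous elements of the same degree can be checked at
$x_0=1$.

By Lemma~\ref{split}, if $\deg g\le r$, then $\iota(g)$ can be homogenized to an
element of $\A$ of degree $r+6pd^p$. In this way $\iota(F_{p+j})$ gives $h_j$ of
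degree $a=d+6pd^p$, and $\iota(\Phi_l)$ gives $\phi_l$ of degree
$\deg\Phi_l+6pd^p$. For $x_0=1$ the ideal $(h)$ is contained in $\iota(A)$. So
condition (b) in Section~\ref{finite} holds with $t=x_0$ and $e=d^p$.

Let $\Sigma$ be the closure in $\P^s$ of the projection of $\Gamma$ to $\C^s$. It
has codimension greater than $q$. Locally over $\C^s\setminus\Sigma$ we can write
$\Phi_l=\sum F_{p+j}g_j$ in $A$, and then
$\iota(\Phi_l)=\sum\iota(F_{p+j})\cdot\iota(g_j)$. Thus, outside $\Sigma$, the class
of $\phi_l$ modulo $(h)$ is supported in $\{x_0=0\}$, and so it is locally killed by
a power of $x_0$. Proposition~\ref{alg} now gives
$$
x_0^{\nu D}\phi_1\cdots\phi_\nu=\sum_{j=1}^qh_jv_j ,
$$
where the $v_j\in\A$ are homogeneous of degree $\ell-a$, and
$$
\ell=\deg(\Phi_1\cdots\Phi_\nu)+\nu(D+6pd^p).
$$
Since $a+b+1\le12pd^p$, we have $D\le(12pd^{2p})^{\nu-1}$.

Set $x_0=1$ and apply $\kappa$. As $|\alpha|\le b$, the image of $v_j$ is represented
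by a polynomial $Q_{p+j}$ of degree at most $\ell-a$. The polynomial
$\Phi_1\cdots\Phi_\nu-\sum_1^qF_{p+j}Q_{p+j}$ has degree at most $\ell$ and lies in
$(F_1,\ldots,F_p)$. By \cite{DFGS} it equals $\sum_1^pF_jQ_j$ with
$\deg F_jQ_j\le\ell+d^p$. The total loss is at most $\nu(D+6pd^p)+d^p$, and since
$\nu\ge2$ this is at most \eqref{bound1}.
\end{proof}

\section{Lower bounds}

We use the theorem of Mayr and Meyer in the following form, \cite{MM}, \cite{BS}.
There is an absolute constant $C_0$ such that for each $k\ge1$ there are
polynomials $G_1,\ldots,G_M$ and $\Psi\in(G)$ of degree at most $C_0$, in at most
$C_0k$ variables $w$ and with $2\le M\le C_0k$, for which every representation
$\Psi=\sum G_jP_j$ has $\max\deg P_j\ge2^{2^k}$.

It has been known since the work of Bruns \cite{Bru} that three generators suffice
to produce arbitrarily complicated syzygies. We use an explicit device of this
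kind, which is close to the one in \cite{Mc}. With two new variables $u$ and $v$,
put
$$
h=\sum_{j=1}^MG_j(w)\,u^{M-j}v^{j-1},\qquad \sigma=(uv)^{M-1}.
$$
Then
\begin{equation}\label{socle}
u^{j-1}v^{M-j}h\equiv G_j\sigma\mod(u^M,v^M).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $q$ disjoint copies $(w^i,u_i,v_i)$ of the variables, with corresponding
polynomials $h_i$ and $\sigma_i$, and $p-2q$ further variables $\tau_j$. Let $F$
consist of all the polynomials $u_i^M$, $v_i^M$, $h_i$ and $\tau_j$. There are $p+q$
of them, and $Z=\{u=v=\tau=0\}$ has codimension $p$. By \eqref{socle},
$$
\Phi=\sum_{i=1}^q\Psi(w^i)\sigma_i
$$
belongs to $(F)$. The degrees and the number of variables are as stated.

Suppose that $\Phi^q=\sum F_jQ_j$ with all $\deg Q_j<2^{2^k}$. Regard both sides as
polynomials in $u,v,\tau$, and compare the coefficients of
$\sigma_1\cdots\sigma_q$. Multiples of $u_i^M$, $v_i^M$ and $\tau_j$ do not
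contribute, so
\begin{equation}\label{coef}
q!\,\Psi(w^1)\cdots\Psi(w^q)=\sum_{i,j}G_j(w^i)P_{ij}(w^1,\ldots,w^q),
\end{equation}
where $\deg P_{ij}<2^{2^k}$. By the choice of $G$ and $\Psi$, there is a linear
functional $\lambda$ on $\C[w]$ with $\lambda(\Psi)=1$ that vanishes on all $G_jP$
with $\deg P<2^{2^k}$. The functional $\lambda\otimes\cdots\otimes\lambda$ takes the
value $q!$ on the left hand side of \eqref{coef} and $0$ on the right hand side.
This is a contradiction.
\end{proof}

\begin{ex}\label{noethex}
The same device shows that the power in Theorem~\ref{noether} is sharp. Let $q\ge1$
and $M\ge q+1$. Take $w_1,\ldots,w_M$ and $u_i,v_i$, $1\le i\le q$, as homogeneous
coordinates on $\P^n$, and let $f$ consist of the forms
$$
u_i^M,\qquad v_i^M,\qquad \sum_{j=1}^Mw_ju_i^{M-j}v_i^{j-1},\qquad 1\le i\le q .
$$
Then $m=3q\le n$, and $Z^f=\{u=v=0\}$ has codimension $p=2q$, so $\nu=q+1$. By
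\eqref{socle}, $w_j\sigma_i\in(f)$ for all $i$ and $j$. Some $w_j$ is nonzero at each
point of $Z^f$, so $\phi=\sigma_1+\cdots+\sigma_q$ is locally in $\J$ everywhere.
On the other hand $\phi^q\notin(f)$, as one sees by putting $w=0$.

Now take a generic hyperplane as the hyperplane at infinity. It contains no
associated variety of $\J$, and $\phi$ dehomogenizes to a polynomial $\Phi\in(F)$ of
the same degree. Theorem~\ref{noether} represents $\Phi^{q+1}$ without loss, but
$\Phi^q$ has no such representation.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
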